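\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Hausdorff dimension of Besicovitch sets: a short proof]
{On the generalized Hausdorff dimension of Besicovitch sets:
a short proof of the Chen--Yan--Zhong theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Yan and Zhong \cite{CYZ} constructed planar Besicovitch sets whose
Hausdorff measure is finite for the gauge $r^2\log(1/r)$, but infinite
once the gauge is multiplied by a prescribed factor tending to infinity.
We give a short, self-contained proof of their theorem, for the same sets
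and under a weaker growth condition on the parameters. A summation by
parts shows that many of the tubes in C\'ordoba's $L^2$ argument are
disjoint, and the lower bound then follows from the Cauchy--Schwarz
inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A \textit{Besicovitch set} is a compact Lebesgue null set in $\mathbb R^2$
containing unit segments of all directions. The examples of Besicovitch
\cite{Besicovitch} were simplified by Perron \cite{Perron} and Schoenberg
\cite{Schoenberg}, and constructions by digit expansions were given by
Sawyer \cite{Sawyer} and Keich \cite{Keich} (see also \cite{Wolff},
\cite{Bishop}).

Davies \cite{Davies} proved that all such sets have Hausdorff dimension 2,
so finer gauge functions are needed to measure their size. Building on
C\'ordoba \cite{Cordoba} and Bourgain \cite{Bourgain}, Keich \cite{Keich}
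located the critical gauge for the class of Besicovitch sets between
$r^2\log(1/r)$ and $r^2\log(1/r)(\log\log(1/r))^{2+\varepsilon}$.
Chen, Yan and Zhong \cite{CYZ} then studied a family $\mathcal K$ of
iterated Perron trees $E_{\{M_n\}}$, and determined the gauge of suitable
members up to an arbitrarily slowly growing factor. The purpose of this
paper is to give a simpler proof of their main result.

\begin{theoremA}[Chen--Yan--Zhong]
Some Besicovitch set $E\in\mathcal K$ has finite Hausdorff measure for the
gauge $r^2\log(1/r)$ and, for every $\varepsilon>0$, infinite Hausdorff
measure for the gauge $r^2\log(1/r)(\log\log(1/r))^{\varepsilon}$.
\end{theoremA}

We also prove the general form \cite[Theorem 5.1]{CYZ}, in which a factor
$\phi(r)\to\infty$ takes the place of the iterated logarithm; see
Theorem \ref{thm:main} and Corollary \ref{cor:CYZ}. Our hypothesis on
$\{M_n\}$ is weaker than the one used there. For instance, Theorem A holds
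with $M_n=2^{2^n}$, whereas the sequence chosen in \cite{CYZ} grows like a
tower of exponentials. The separate minimality theorem
\cite[Theorem B]{CYZ} is not considered here.

As in \cite{CYZ}, we work with sets $E$ containing a segment over
$[\frac12,\frac34]$ of each slope in $[0,1]$. The union of such a null set
with four rotated copies of $4E$ is a Besicovitch set in the strict sense,
and it inherits both conclusions of Theorem A.

The difficulty lies in the lower bound. In \cite{CYZ} it is obtained by
analysing the gaps of a Perron tree, constructing nearly optimal covers,
and comparing optimal covers of consecutive generations. We need none of
these steps. We return instead to the scheme of Bourgain and Keich: sort an
arbitrary cover by size, and apply C\'ordoba's $L^2$ argument to each
group. For tubes of thickness $\rho$, that argument normally loses a factor
$\log(1/\rho)$. In $E_{\{M_n\}}$, however, the lines whose slopes lie in
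one dyadic interval of length $\delta_n=2^{-(M_1+\dots+M_n)}$ are ordered
by slope, down to the much finer scale $\rho_n=\delta_n2^{-M_{n+1}/4}$.
The loss at scale $\rho_n$ is therefore only $\log(1/\delta_n)$. This lets
us treat all sizes between $\rho_n$ and $\rho_{n-1}$ as one group, however
far apart these two scales are.

What we add is this use of the ordering within the Bourgain--Keich scheme;
the ingredients are known. The ordering is a familiar feature of Perron
trees (cf.\ \cite[Proposition 3.2]{CYZ}), and a similar series appears in
summed-by-parts form in \cite{Bishop}. Overlap bounds between families of
lines that do not depend on the thickness also occur, for other problems,
in \cite[\S\,3]{Altaf} and \cite{LCZ}. The upper bound is the covering
argument of Sawyer and Keich (cf.\ \cite[Proposition 4.3]{CYZ}). Everything
we use is proved below.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:E} describes
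$E_{\{M_n\}}$ by a series, and establishes the upper bound and the ordering.
Section \ref{sec:dim} contains the lower bound and the proof of Theorem A.

\section{Notation and Preliminaries}
\label{sec:prelim}

We write $J=[\frac12,\frac34]$, $\log R=\max(\log_2R,1)$, and
$$h(r)=r^2\log(1/r).$$
Lebesgue measure in $\mathbb R$ or $\mathbb R^2$ is denoted by $|\cdot|$.
Squares are closed and axis-parallel, and $r(Q)>0$ is the sidelength of
$Q$. The Hausdorff measure with gauge $g$ is
$$\mathcal H^g(E)=\lim_{\delta\to0}\,\inf\Big\{\sum_i g(r(Q_i)):
E\subset\bigcup_iQ_i,\ r(Q_i)<\delta\Big\},$$
where $\{Q_i\}$ runs over finite or countable families of squares. Our
conclusions are the same if one uses open squares, or arbitrary sets and
their diameters, because a set of diameter $r$ lies in a square of
sidelength $r$ and $h(2r)\le4h(r)$.

If two affine functions $l,l'$ have slopes differing by $s>0$, then
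\begin{equation}
\label{eq:strips}
\big|\{(x,y):|y-l(x)|\le\rho,\ |y-l'(x)|\le\rho\}\big|=\frac{4\rho^2}{s},
\end{equation}
since the map $(x,y)\mapsto(y-l(x),y-l'(x))$ multiplies areas by $s$.

\section{Construction of \texorpdfstring{$E_{\{M_n\}}$}{E}}
\label{sec:E}

\subsection{The construction}
Let $2\le M_1\le M_2\le\cdots$ be powers of 2 tending to infinity. Put
$N_0=0$ and, for $n\ge1$,
$$N_n=M_1+\dots+M_n,\qquad\delta_n=2^{-N_n},\qquad
\rho_n=\delta_n2^{-M_{n+1}/4}.$$
Define a sequence $t_1,t_2,\ldots$ in $[0,1)$ by
$$t_{N_{n-1}+j}=\frac{j-1}{M_n},\qquad 1\le j\le M_n,\quad n\ge1.$$
For $\omega\in\{0,1\}^{\mathbb N}$ let
\begin{equation}
\label{eq:series}
\ell_\omega(x)=\sum_{k=1}^\infty\omega_k2^{-k}(x-t_k),
\end{equation}
an affine function with slope $\sum_k\omega_k2^{-k}$, and set
$$E=E_{\{M_n\}}=\big\{(x,\ell_\omega(x)):x\in J,\
\omega\in\{0,1\}^{\mathbb N}\big\}.$$
This set is a continuous image of $J\times\{0,1\}^{\mathbb N}$, hence
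compact, and it contains a segment over $J$ of every slope in $[0,1]$. The
family of all these sets is $\mathcal K$.

These are exactly the sets of \cite[\S\,4]{CYZ}. There $E_{\{M_n\}}$ is
defined as $\bigcap_n\mathbf F_n$, where $\mathbf F_n$ is the union of the
regions
$$\big\{(x,y):x\in J,\ \delta_n(x-1)\le y-\ell_\omega(x)\le\delta_nx\big\}$$
over all $\omega$ with $\omega_k=0$ for $k>N_n$. Since
$x-1\le\omega_k(x-t_k)\le x$, we have $E\subset\mathbf F_n$. Conversely,
every point of $\mathbf F_n$ is within $\delta_n$ of the closed set $E$.
Thus $E=\bigcap_n\mathbf F_n$.

For $a\in[0,1)$ we write $l_a=\ell_\omega$, where $\omega$ is the binary
expansion of $a$ (the terminating one, if there are two). Then $l_a$ has
slope $a$, and $l_a(x)$ is a Borel function of $(a,x)$.

\subsection{Properties of \texorpdfstring{$E_{\{M_n\}}$}{E}}
We need two facts. The first is a covering estimate.

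\begin{proposition}
\label{prop:cover}
If $M_n\ge4$, then $E$ can be covered by at most $6/(M_n\delta_n^2)$
squares of sidelength $\delta_n$. Consequently
$$|E|=0\quad\text{and}\quad
\mathcal H^h(E)\le6\liminf_{n\to\infty}\frac{N_n}{M_n}.$$
\end{proposition}

\begin{proof}
Write $M=M_n$. Divide $J$ into $1/(4\delta_n)$ intervals of length
$\delta_n$, and let $I$ be one of them. As $\delta_n\le1/M$ and both are
powers of 2, we have $I\subset[\frac pM,\frac{p+1}M]$ for an integer $p$
with $M/2\le p<3M/4$. Put $m=N_{n-1}+p$ and $w=2^{-m}/M$. Then
$$|x-t_{m+i}|\le\frac{4i}{M},\qquad x\in I,\ i\ge1.$$
Indeed, $t_{m+i}=(p+i-1)/M$ when $i\le M/4$, and otherwise the right-hand
side exceeds 1. Hence, on $I$, the terms of \eqref{eq:series} with $k>m$
contribute at most $4w\sum_{i\ge1}i2^{-i}=8w$ in absolute value.

The first $m$ terms give $2^m$ lines with slopes in $[0,1]$. So the part of
$E$ over $I$ lies in $2^m$ rectangles of width $\delta_n$ and height
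$16w+\delta_n$. Since $\delta_n\le2^{-m}2^{-M/4}\le4w$, each rectangle is
covered by at most $16w/\delta_n+2\le24w/\delta_n$ squares of sidelength
$\delta_n$. The total number of squares is at most
$$\frac1{4\delta_n}\cdot2^m\cdot\frac{24w}{\delta_n}=\frac6{M\delta_n^2}.$$
The two consequences follow from $M_n\to\infty$ and
$h(\delta_n)=N_n\delta_n^2$.
\end{proof}

The second is the ordering described in the introduction.

\begin{lemma}[ordering]
\label{lem:order}
Let $n\ge1$ with $M_{n+1}\ge4$, and let $0\le a<a'<1$. If $(a,a']$ contains
no multiple of $\delta_n$, then
$$l_{a'}(x)-l_a(x)\ge\frac{a'-a}{4}-\rho_n,\qquad x\in J.$$
\end{lemma}

\begin{proof}
Let $D_k=2^{-k}(\lfloor2^ka'\rfloor-\lfloor2^ka\rfloor)$ be the difference
of the $k$-digit truncations of $a'$ and $a$. Then $D_k\ge0$ for all $k$,
$D_k=0$ for $k\le N_n$, and
$$l_{a'}(x)-l_a(x)=\sum_{k>N_n}(D_k-D_{k-1})(x-t_k).$$
Put $m=N_n+M_{n+1}/4$, so that $2^{-m}=\rho_n$. In the range $N_n<k\le m$
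the numbers $t_k$ increase and stay below $\frac14$. Summing by parts and
using $x\ge\frac12$, we get
\begin{align*}
\sum_{N_n<k\le m}(D_k-D_{k-1})(x-t_k)
&=D_m(x-t_m)+\sum_{N_n<k<m}D_k(t_{k+1}-t_k)\\
&\ge\frac{D_m}4\ge\frac{a'-a-\rho_n}4.
\end{align*}
Since $|D_k-D_{k-1}|\le2^{-k}$ and $|x-t_k|\le\frac34$, the terms with
$k>m$ contribute at most $\frac34\rho_n$ in absolute value.
\end{proof}

\section{Generalized Hausdorff dimension of
\texorpdfstring{$E_{\{M_n\}}$}{E}}
\label{sec:dim}

We shall deduce Theorem A from the following criterion.

\begin{theorem}
\label{thm:main}
Let $E=E_{\{M_n\}}\in\mathcal K$, with $M_{n+1}>M_n$ for all large $n$.
Then $\mathcal H^h(E)<\infty$. Moreover, $\mathcal H^{h\phi}(E)=\infty$ for
every nonincreasing function $\phi:(0,1]\to(0,\infty)$ such that
\begin{equation}
\label{eq:sum}
\sum_{n=1}^\infty\frac1{\phi(2^{-M_n/4})}<\infty.
\end{equation}
\end{theorem}

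We spread mass evenly over the segments by setting, for Borel
$U\subset\mathbb R^2$,
$$\mu(U)=\int_0^1\big|\{x\in J:(x,l_a(x))\in U\}\big|\,da.$$
This is a measure with $\mu(E)=\frac14$.

\begin{lemma}
\label{lem:L2}
Let $n\ge1$ with $M_{n+1}\ge4$. If $U$ is a finite or countable union of
squares of sidelength at least $\rho_n$, then
$$\mu(U)\le4\,(N_n|U|)^{1/2}.$$
\end{lemma}

\begin{proof}
Write $\rho=\rho_n$, and let
$$T_a=\{(x,y):x\in J,\ |y-l_a(x)|\le\rho\},\qquad
f=\int_0^1\mathbf 1_{T_a}\,da.$$
If $(x,l_a(x))\in U$, then this point lies in a square of sidelength at
least $\rho$ contained in $U$, so the vertical section of $T_a\cap U$ at
$x$ has length at least $\rho$. Integrating in $x$ and $a$ gives
\begin{equation}
\label{eq:CS}
\rho\,\mu(U)\le\int_Uf\le|U|^{1/2}\,\|f\|_2.
\end{equation}
By Fubini's theorem,
$$\|f\|_2^2=2\int_0^1\!\int_0^{1-s}|T_a\cap T_{a+s}|\,da\,ds.$$
For $s\le12\rho$ we bound the integrand by $|T_a|=\rho/2$. For $s>12\rho$
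we have $s/4-\rho>2\rho$, so by Lemma \ref{lem:order} the two tubes are
disjoint unless $(a,a+s]$ contains a multiple of $\delta_n$. As $(0,1)$
contains fewer than $1/\delta_n$ such multiples, the exceptional $a$ form a
set of measure at most $\min(1,s/\delta_n)$. For these $a$ we use
\eqref{eq:strips}. Therefore
\begin{align*}
\|f\|_2^2
&\le12\rho^2+8\rho^2\int_0^1\min\Big(1,\frac s{\delta_n}\Big)\frac{ds}s\\
&=(20+8N_n\ln2)\,\rho^2\le16N_n\rho^2,
\end{align*}
because $N_n\ge2$. Substituting into \eqref{eq:CS} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $M_n$ are powers of 2, so eventually $M_{n+1}\ge2M_n$, and
$N_n\le2M_n+O(1)$. Proposition \ref{prop:cover} now gives
$\mathcal H^h(E)\le12$.

For the lower bound, write $\phi_n=\phi(2^{-M_n/4})$. Take any $n_0\ge1$ so
large that $M_n\ge4$ and $N_n\le3M_n$ for all $n>n_0$. Let $\{Q_i\}$ be a
cover of $E$ by squares with $r(Q_i)<\rho_{n_0}$. For $n>n_0$, let $U_n$ be
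the union of those $Q_i$ for which
$$\rho_n\le r(Q_i)<\rho_{n-1},$$
and let $S_n$ be the sum of $(h\phi)(r(Q_i))$ over the same squares. Their
sidelengths are less than $\rho_{n-1}\le2^{-M_n/4}$, so
$$S_n\ge\frac{M_n}4\,\phi_n|U_n|\ge\frac{\phi_n}{12}\,N_n|U_n|.$$
Lemma \ref{lem:L2} thus gives $\mu(U_n)\le14\,(S_n/\phi_n)^{1/2}$. The sets
$U_n$ cover $E$, and the Cauchy--Schwarz inequality yields
$$\frac14\le\sum_{n>n_0}\mu(U_n)
\le14\,\Big(\sum_{n>n_0}S_n\Big)^{1/2}
\Big(\sum_{n>n_0}\frac1{\phi_n}\Big)^{1/2}.$$
Since $\sum_{n>n_0}S_n=\sum_i(h\phi)(r(Q_i))$ and the cover was arbitrary,
$$\mathcal H^{h\phi}(E)\ge
\frac1{56^2}\Big(\sum_{n>n_0}\frac1{\phi_n}\Big)^{-1}.$$
By \eqref{eq:sum}, the right-hand side tends to infinity with $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $M_n=2^{2^n}$. For $\phi(r)=(\log\log(1/r))^\varepsilon$ and $n\ge2$
we have $\phi(2^{-M_n/4})=(2^n-2)^\varepsilon$. So \eqref{eq:sum} holds for
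every $\varepsilon>0$, and Theorem \ref{thm:main} applies.
\end{proof}

Finally, we recover the general statement of \cite{CYZ}.

\begin{corollary}
\label{cor:CYZ}
Let $\phi:(0,1]\to(0,\infty)$ be nonincreasing, with $\phi(r)\to\infty$ as
$r\to0$. Then $\mathcal H^h(E_{\{M_n\}})<\infty$ and
$\mathcal H^{h\phi}(E_{\{M_n\}})=\infty$ whenever
\begin{equation}
\label{eq:double}
\phi(1/M_{n+1})\ge2\,\phi(1/M_n)\quad\text{for all large }n.
\end{equation}
Such sequences $\{M_n\}$ exist. They include all sequences satisfying the
hypothesis of \cite[Theorem 5.1]{CYZ}, namely
\begin{equation}
\label{eq:CYZ}
\phi(1/M_{n+1})\ge960\cdot24^2\,\log(1/\delta_n)\,\phi(\delta_n)
\quad\text{for all large }n.
\end{equation}
\end{corollary}

\begin{proof}
Condition \eqref{eq:double} forces $M_{n+1}>M_n$ for large $n$. It also
implies \eqref{eq:sum}, because $2^{-M/4}\le1/M$ for $M\ge16$. Hence
Theorem \ref{thm:main} applies. Since $\phi(r)\to\infty$, a sequence
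satisfying \eqref{eq:double} can be chosen inductively. Lastly,
$\delta_n\le1/M_n$ gives $\phi(\delta_n)\ge\phi(1/M_n)$, so \eqref{eq:CYZ}
implies \eqref{eq:double}.
\end{proof}

\begin{remark}
Condition \eqref{eq:sum} fails for bounded $\phi$. Thus, like the original
proof, ours does not decide whether $\mathcal H^h(E_{\{M_n\}})>0$, a
question raised at the end of \cite[\S\,5]{CYZ}.
\end{remark}

\end{document}
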